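\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{assumption}[equation]{Assumption}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fG}{\mathfrak{G}}
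\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bs}{{\boldsymbol\sigma}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\inv}{inv}
\subjclass[2020]{11R23 (11G05 11R34 11R45)}

\begin{document}

\title{On fine Selmer groups of twists over division fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve without complex multiplication over a number field $K$, semistable away from a prime $p$, and let $L=K(E[p^\infty])$. As $K'/K$ varies over cyclic extensions of degree $p$ with a given number of ramified primes, we study the unramified Iwasawa module of $LK'$. Provided that a classical $\mu$-invariant vanishes, we prove that for $100\%$ of $K'$ this module has the same rank as that of $L$.

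It follows that the pseudo-nullity conjecture of Coates and Sujatha (Conjecture B) holds over $L$ for $100\%$ of the corresponding twists of $E$. This is unconditional when $K=\QQ$ and $E$ has a rational $p$-isogeny. For example, if $E/\QQ$ is semistable with a rational point of order $2$, then the conjecture holds over $\QQ(E[2^\infty])$ for $100\%$ of the quadratic twists of $E$ by primes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve without complex multiplication over a number field $K$, let $p$ be a prime, and put $L=K(E[p^\infty])$. For an abelian variety $A/K$, write $Y(A/L)$ for the Pontryagin dual of the fine Selmer group
\[\ker\Big(H^1(L,A[p^\infty])\longrightarrow\prod_w H^1(L_w,A[p^\infty])\Big).\]
In this paper we study the Iwasawa modules $Y(A/L)$ as $A$ varies over twists of $E$ by characters of order $p$.

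\subsection{Conjecture B for quadratic twists}

Coates and Sujatha \cite{CS} made two conjectures about the dual fine Selmer group of an elliptic curve. Conjecture A says that over the cyclotomic $\ZZ_p$-extension it is a finitely generated $\ZZ_p$-module. Conjecture B says that, granted this, it is pseudo-null over every admissible $p$-adic Lie extension of dimension at least $2$, the basic example being $L$. We use the same statements for $p=2$ as for odd $p$. Our first result establishes Conjecture B for almost all quadratic twists with a given number of prime factors.

\begin{theorem}[Corollary \ref{cor:quadratic}]\label{thm:introquad}
Let $E/\QQ$ be an elliptic curve without complex multiplication, semistable away from $2$, and with a rational point of order $2$. Let $L=\QQ(E[2^\infty])$. Then for every $k\geq1$ we have
\[\lim_{B\to\infty}\frac{\#\{|d|\leq B\textup{ squarefree with $k$ prime factors}:Y(E_d/L)\textup{ is pseudo-null}\}}{\#\{|d|\leq B\textup{ squarefree with $k$ prime factors}\}}=1.\]
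\end{theorem}

The evidence for Conjecture B has so far consisted of sufficient criteria and of examples which meet them; see \cite{CS,Bha,Och,Jha,Lim,KNS}. Typically these criteria ask for a Selmer group or class group lower down the tower to be small. Lim--Sujatha \cite{LS} give conditions under which pseudo-nullity passes between congruent Galois representations. By contrast, Theorem \ref{thm:introquad} asks nothing of the Selmer groups of $E$, and applies whether or not the conjecture holds for $E$ itself. We know of no earlier result of this kind over the division field of a curve without complex multiplication.

\subsection{Ranks of Iwasawa modules for $100\%$ of cyclic extensions}

Theorem \ref{thm:introquad} comes from a statement about class groups, valid for all $K$ and $p$ under the following hypotheses.

\begin{assumption}\label{ass}
The curve $E/K$ has no complex multiplication, and
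\begin{itemize}
\item[(i)] $E$ is semistable at every prime not dividing $p$,
\item[(ii)] the cyclotomic $\ZZ_p$-extension of $K(E[p],\boldsymbol\mu_{2p})$ has $\mu$-invariant $0$.
\end{itemize}
\end{assumption}

Part (i) can always be achieved by replacing $K$ with a finite extension inside $L$. Part (ii) amounts to Conjecture A for $E$ over the field in question (cf.\ \cite[Theorem 3.4]{CS}). If $K=\QQ$ and $E$ has a rational $p$-isogeny, then this field is a Galois $p$-extension of an imaginary abelian field, so (ii) holds by the theorems of Ferrero--Washington \cite{FW} and Iwasawa \cite{Iw73}.

\begin{notation}\label{not:family}
Let $S$ be the set of places of $K$ which divide $p\infty$ or at which $E$ has bad reduction. Write $\cF_k$ for the set of cyclic extensions $K'/K$ of degree $p$ in which exactly $k$ primes outside $S$ ramify, ordered by the norm of the product of these primes. For $K'\in\cF_k$ put
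\[A_{K'}=\ker(\Res_{K'/K}E\longrightarrow E).\]
When $p=2$ this is the quadratic twist of $E$ by $K'$. Finally, write $X(L)$ for the Galois group of the maximal abelian pro-$p$ extension of $L$ in which all primes split completely, and define $X(LK')$ likewise.
\end{notation}

The modules $X(L)$ and $X(LK')$ are finitely generated over $\ZZ_p[[H]]$, for $H$ a small open subgroup of $\mathrm{SL}_2(\ZZ_p)$. Each is pseudo-null precisely when its rank over this ring is $0$.

\begin{theorem}[Corollaries \ref{cor:rank} and \ref{cor:selmer}]\label{thm:intromain}
Suppose that Assumption \ref{ass} holds, and let $k\geq1$. Then for $100\%$ of $K'\in\cF_k$ we have
\[\rk_{\ZZ_p[[H]]}X(LK')=\rk_{\ZZ_p[[H]]}X(L).\]
For these $K'$ the module $Y(A_{K'}/L)$ is pseudo-null, and Conjecture B holds for $E$ over $LK'$ if and only if it holds for $E$ over $L$.
\end{theorem}

Thus the newly ramified primes contribute nothing to the rank. In $p$-adic Lie extensions which are CM fields the situation is different: there Hachimori--Sharifi \cite{HS} give a formula of Kida type in which ramified primes do contribute, and pseudo-nullity often fails (see also \cite{Kat}). They ask whether it always holds in extensions which come from algebraic geometry, as $L$ does.

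\begin{remark}
We do not prove Conjecture B for any twist specified in advance. Nor are our arguments uniform in $k$, so they give no density statement among all squarefree $d$.
\end{remark}

\subsection{Twists over their own division fields}

In Theorem \ref{thm:introquad} the field $L$ is fixed. If the conjecture is known for $E$, then we may instead use the division field of each twist.

\begin{theorem}[Corollary \ref{cor:128}]\label{thm:introown}
Let $k\geq1$. For $100\%$ of squarefree $d$ with $k$ prime factors, Conjecture B holds for the curve $E_d:dy^2=x^3+x^2+x+1$ over $\QQ(E_d[2^\infty])$.
\end{theorem}

\subsection{Overview of the proofs}

The difference between the two ranks in Theorem \ref{thm:intromain} is measured by Iwasawa cohomology groups $\HH_\chi$, where $\chi$ cuts out $K'$. Modulo $\pi=\zeta_p-1$ these groups can have large rank, growing with $k$, so Nakayama's lemma is of no help. Our main algebraic result, Proposition \ref{prop:criterion}, shows that it suffices to work modulo $\pi^2$. It deduces that $\HH_\chi$ has rank $0$ from two non-degeneracy conditions on Bockstein maps. The second of these has the shape of a controllability condition in linear systems theory. The use of cup products to bound Iwasawa modules goes back to work of Sharifi \cite{Sha}, among others.

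In Proposition \ref{prop:formula} we express the Bockstein maps in terms of Frobenius elements at the primes ramified in $K'$, using a cochain which trivialises a cup product. This is a form of R\'edei reciprocity \cite{Ste}. For finite Galois modules, formulae of this type underlie the work of Smith \cite{Smi} and Morgan \cite{Mor} on the variation of the Cassels--Tate pairing under twisting.

Over a finite field, a random matrix is degenerate with positive probability. Our matrices have entries in the skew field of fractions of $\FF_p[[H]]$, and we show that they are non-degenerate with probability $1$. To do so we move Frobenius by small commutators. Almost everywhere this does not change ranks, which gives a linear identity. The non-commutativity of $H$, through a theorem of Ardakov--Wei--Zhang \cite{AWZ}, lets us separate its terms and conclude.

\subsection{Layout of the paper}

In \S\ref{sec:notation} we fix notation, and in \S\ref{sec:algebra} we prove the facts about Iwasawa algebras that we need.

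In \S\ref{sec:criterion} we give the criterion for $\HH_\chi$ to have rank $0$.

In \S\ref{sec:main} we state our main technical result, Theorem \ref{thm:technical}, and deduce Theorems \ref{thm:introquad} and \ref{thm:intromain}.

Theorem \ref{thm:technical} is proved in \S\ref{sec:explicit} and \S\ref{sec:proof}. The first of these computes the Bockstein maps, and the second studies their variation.

In \S\ref{sec:own} we prove Theorem \ref{thm:introown}.

\section{Notation and conventions}\label{sec:notation}

Assumption \ref{ass} is in force throughout. Modules and vector spaces are on the left unless we say otherwise.

\subsection{The division field}

By Serre \cite{Ser}, the group $\cG=\Gal(L/K)$ is open in $\mathrm{GL}_2(\ZZ_p)$. Write its subgroup of scalars as $Z\times D$, with $Z\cong\ZZ_p$ and $D$ finite. Fix a principal congruence subgroup $H$ of $\mathrm{SL}_2(\ZZ_p)$, of level at least $p^2$, contained in $\cG$. Put
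\[G=H\times Z,\qquad F=L^{G\times D}.\]
Then $F/K$ is finite and Galois. The field $F$ is totally imaginary, since complex conjugation is not scalar. Moreover $L^H$ is the cyclotomic $\ZZ_p$-extension of $L^G$. Its $\mu$-invariant is $0$, because the vanishing of $\mu$ passes to subfields and to Galois $p$-extensions of totally imaginary fields \cite{Iw73}. The same is true with $L^GK'$ in place of $L^G$.

Every finite prime has a decomposition group with infinite determinant. At a finite prime $v\in S$, the decomposition groups also meet $H$ in an infinite group. Indeed, otherwise $E[p^\infty]$ would be defined over the $p$-power cyclotomic extension of a finite extension of $K_v$. This is excluded by the Tate curve if $j(E)$ is not integral at $v$, and by Imai's theorem \cite{Ima} in the remaining case, where $v\mid p$.

By a \emph{transversal} we mean a set of representatives for $\cG/(G\times D)$.

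\subsection{Iwasawa algebras}

Let $\zeta$ be a primitive $p$-th root of unity, and put $\mathcal O=\ZZ_p[\zeta]$ and $\pi=\zeta-1$. Let $1+t$ be a topological generator of $Z$, and write
\[\Lambda_0=\mathcal O[[H]],\quad\Lambda=\mathcal O[[G]]=\Lambda_0[[t]],\quad\Omega_0=\FF_p[[H]],\quad\Omega=\FF_p[[G]]=\Omega_0[[t]].\]
These are Noetherian local domains, so they have skew fields of fractions, and the \emph{rank} of a module is its dimension after tensoring with the skew field. A $\ZZ_p[[G]]$-module which is finitely generated over $\ZZ_p[[H]]$ is pseudo-null if and only if its $\ZZ_p[[H]]$-rank is $0$ (see \cite{Ven,HS}).

Write $\lambda\mapsto\lambda^*$ for the anti-automorphism of $\Omega$ which inverts group elements. For $\gamma\in\cG$ write $\lambda\mapsto\gamma(\lambda)$ for conjugation by $\gamma$. This fixes $t$.

Let $\fm$ be the maximal ideal of $\Omega_0$ and $Q$ its skew field of fractions. For an $\Omega_0$-module $N$ we put $N_Q=Q\otimes_{\Omega_0}N$ and $\rk N=\dim_QN_Q$. We call an $\Omega$-module \emph{$H$-finite} if it is finitely generated over $\Omega_0$. In such a module every $t$-stable $\Omega_0$-submodule is closed, and so is an $\Omega$-submodule.

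\subsection{Galois cohomology}

Let $K_S$ be the maximal extension of $K$ unramified outside $S$, and put
\[\fG_K=\Gal(K_S/K),\quad\fG'=\Gal(K_S/K(\boldsymbol\mu_p)),\quad\fG=\Gal(K_S/F),\quad\fG_L=\Gal(K_S/L).\]
These groups are compact and metrisable. When working over $F$ we also write $S$ for the set of finite primes of $F$ above $S$. For a finite set $T\supseteq S$ of such primes, $G_T$ is the Galois group over $F$ of the maximal extension unramified outside $T$, so that $G_S=\fG$.

All cochains are continuous. As $F$ is totally imaginary, $H^3(G_T,-)$ vanishes and $H^2(G_T,-)$ is right exact on pro-$p$ modules. See \cite{NSW} for this and other standard facts.

\section{Modules over the Iwasawa algebra}\label{sec:algebra}

The group $H$ is uniform of dimension $3$. Hence the graded ring of $\Omega_0$ for the $\fm$-adic filtration is a polynomial ring in $3$ variables, and
\begin{equation}\label{eq:ext}
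\Ext^i_{\Omega_0}(\FF_p,\Omega_0)=H^i(H,\Omega_0)=0\qquad(i<3)
\end{equation}
(see \cite{DDMS,Laz}). In particular, setting $|\lambda|=2^{-n}$ for $\lambda\in\fm^n\setminus\fm^{n+1}$ defines a multiplicative absolute value, which extends to $Q$. We give a finite dimensional $Q$-vector space the supremum norm in any basis. For a finitely generated $\Omega_0$-module $N$, elements of $\fm^nN$ then have norm $O(2^{-n})$ in $N_Q$.

\begin{theorem}[Ardakov--Wei--Zhang]\label{thm:awz}
Every non-zero two-sided ideal of $\Omega_0$ has finite index.
\end{theorem}

\begin{proof}
By \cite[Theorem C]{AWZ}, which holds for every $p$, the only non-zero prime ideal of $\Omega_0$ is $\fm$. Any non-zero ideal contains a product of non-zero primes.
\end{proof}

\subsection{Independence of conjugates}

The arguments of this subsection follow familiar lines from the theory of outer automorphisms of prime rings (cf.\ \cite{Mon}). For the computation of the centre of $\Omega_0$, compare \cite{Ard}.

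\begin{lemma}\label{lem:outer}
Let $\gamma\in\cG$ and $a\in Q^\times$ satisfy $a\gamma(\mu)=\mu a$ for all $\mu\in\Omega_0$. Then $\gamma\in G\times D$. If $\gamma=1$ then $a\in\FF_p$.
\end{lemma}

\begin{proof}
The non-zero left ideal $J=\{\mu\in\Omega_0:\mu a\in\Omega_0\}$ is two-sided, so has finite index. By \eqref{eq:ext} the map $J\to\Omega_0$, $\mu\mapsto\mu a$, extends to $\Omega_0$. Thus $a\in\Omega_0$.

View $a\gamma$ as an $\FF_p$-valued measure on the coset $H\gamma\subseteq\mathrm{PGL}_2(\ZZ_p)$. By hypothesis it is invariant under conjugation by $H$. Let $W\subseteq H\gamma$ be a coset of a principal congruence subgroup $H'\subseteq H$, with $1\notin W$. Then $H'$ acts on $W$ by conjugation without fixed points. By compactness it has no fixed point on $W/H''$, for $H''$ a small enough congruence subgroup. All orbits on $W/H''$ then have size divisible by $p$, so $W$ has measure $0$. Hence $a\gamma$ is a multiple of the point mass at $1$, which gives both claims.
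\end{proof}

\begin{lemma}\label{lem:independence}
Let $\cT$ be a transversal and $W$ a $Q$-vector space. Suppose that finitely many elements $a_{\gamma,i},a'_{\gamma,i}\in Q$ and $b_{\gamma,i},b'_{\gamma,i}\in W$ satisfy
\[\sum_{\gamma\in\cT}\sum_i\big(a_{\gamma,i}\gamma(\lambda)b_{\gamma,i}+a'_{\gamma,i}\gamma(\lambda)^*b'_{\gamma,i}\big)=0\qquad\text{for all }\lambda\in\Omega_0.\]
Then $\sum_ia_{\gamma,i}\otimes b_{\gamma,i}=0$ in $Q\otimes_{\FF_p}W$ for each $\gamma$.
\end{lemma}

\begin{proof}
Taking coordinates, we may assume that $W=Q$. Write the identity as $A(\lambda)+A'(\lambda)=0$, where $A'$ collects the terms involving $*$.

Suppose first that $A'=0$. We must show that the maps $\lambda\mapsto\gamma(\lambda)b$, for $\gamma\in\cT$ and $b$ in an $\FF_p$-basis of $Q$, are linearly independent over $Q$. Take a shortest relation $\sum_sa_s\gamma_s(\lambda)b_s=0$, with $a_1=1$. Replace $\lambda$ by $\mu\lambda$, and subtract $\gamma_1(\mu)$ times the original relation. By minimality $a_s\gamma_s(\mu)=\gamma_1(\mu)a_s$ for all $s$ and $\mu$. Lemma \ref{lem:outer} gives $\gamma_s=\gamma_1$ and $a_s\in\FF_p$, whence $\sum_sa_sb_s=0$. This is a contradiction.

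In general, the maps $\lambda\mapsto A(\mu\lambda)$ for $\mu\in\Omega_0$ span a finite dimensional $Q$-vector space, and so the same is true for $A'$. Apply the first case with $\lambda^*$ in place of $\lambda$. It shows that, for each $\gamma$, the tensors $\sum_ia'_{\gamma,i}\otimes\gamma(\mu)^*b'_{\gamma,i}$ span a finite dimensional $Q$-vector space. They therefore lie in $Q\otimes B_0$ for a finite subgroup $B_0$ of $Q$. We may take the $a'_{\gamma,i}$ to be independent over $\FF_p$, and then $\Omega_0b'_{\gamma,i}\subseteq B_0$. So every $b'_{\gamma,i}$ is $0$, and we are in the first case.
\end{proof}

\begin{lemma}\label{lem:nilpotent}
Let $\cT$ be a transversal and $N$ an $H$-finite module. Suppose that $a_\gamma\in\Omega$ and $y_\gamma\in N$ satisfy
\[\sum_{\gamma\in\cT}a_\gamma\gamma(\lambda)y_\gamma=0\quad\text{in }N_Q\qquad\text{for all }\lambda\in\Omega.\]
If $a_{\gamma_0}\neq0$, then $t$ is nilpotent on $(\Omega y_{\gamma_0})_Q$.
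\end{lemma}

\begin{proof}
We may assume that $\gamma_0=1$ and that $N$ is torsion-free over $\Omega_0$. Among all tuples $(a_\delta)_{\delta\in\cT}$ which satisfy the identity and have $a_1\neq0$, choose one of smallest support. Suppose that $a_\gamma\neq0$ for some $\gamma\neq1$. For $\mu\in\Omega$ the tuple
\[a_\gamma\gamma(\mu)a_\delta-a_\delta\,\delta\big(\mu\gamma^{-1}(a_\gamma)\big)\qquad(\delta\in\cT)\]
satisfies the identity and vanishes at $\gamma$, so it vanishes at $1$. That is,
\[a_\gamma\gamma(\mu)a_1=a_1\mu\gamma^{-1}(a_\gamma).\]
Divide $a_1$ and $a_\gamma$ by the largest possible powers of $t$, and reduce modulo $t$. The same relation then holds for non-zero $\bar a_1,\bar a_\gamma\in\Omega_0$. Comparing with the case $\mu=1$, we see that $a=\bar a_1^{-1}\bar a_\gamma$ contradicts Lemma \ref{lem:outer}. Hence $a_1$ annihilates $\Omega y_1$.

For $m$ large, $t$ is injective on $N'=t^m\Omega y_1$. The annihilator of $N'$ therefore contains an element not divisible by $t$, and Theorem \ref{thm:awz} shows that $N'/tN'$ is finite. By \eqref{eq:ext}, $t$ acts bijectively on $\Hom_{\Omega_0}(N',\Omega_0)$. On the other hand $t^jN'\subseteq\fm N'$ for some $j$. So every homomorphism $N'\to\Omega_0$ has image in $\bigcap_n\fm^n=0$, and $N'_Q=0$.
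\end{proof}

\subsection{Variation of ranks}

\begin{lemma}\label{lem:semicontinuity}
Let $N$ be a finitely generated $\Omega$-module and $\rho\geq0$ an integer. The set of $y\in N^l$ for which $N_y=N/\sum_i\Omega y_i$ is $H$-finite of rank at most $\rho$ is open.
\end{lemma}

\begin{proof}
The graded module of a finitely generated $\Omega_0$-module $N'$ is generated in degree $0$ and has the same rank as $N'$. So the ratio $\dim_{\FF_p}(N'/\fm^sN')/\dim_{\FF_p}(\Omega_0/\fm^s)$ is at least $\rk N'$, and tends to $\rk N'$ as $s\to\infty$. Given $y$ in our set, choose $s$ so that this ratio is less than $\rho+1$ for $N_y$. Choose $j$ with $t^jN_y\subseteq\fm^sN_y$. If $y'\equiv y$ modulo $\fm^sN+t^{j+1}N$, then Nakayama's lemma gives $N_{y'}/\fm^sN_{y'}=N_y/\fm^sN_y$. Hence $y'$ lies in our set.
\end{proof}

\begin{notation}
Fix representatives $h_1,\dots,h_{p^3-1}$ for the non-trivial elements of $H/H^p$, and put
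\[\epsilon_n=\prod_i\big(h_i^{p^n}-1\big)\in\Omega_0.\]
Thus $|\epsilon_n|=2^{-e_n}$, where $e_n=(p^3-1)p^n$.
\end{notation}

Modulo $\fm^{p^{n+1}}\Omega$, the factors of $\epsilon_n$ are central in $\Omega$, and are permuted by $*$ and by each $\gamma\in\cG$. Hence for all $a\in\Omega$ and $\gamma\in\cG$ we have
\begin{equation}\label{eq:central}
a\gamma(\epsilon_n)\equiv a\gamma(\epsilon_n)^*\equiv\epsilon_na\pmod{\fm^{e_n+p^n}\Omega}.
\end{equation}
The elements $a\in Q$ with $a\epsilon_n=\epsilon_na+o(|\epsilon_n|)$ form a skew subfield containing $\Omega_0$, so this estimate holds for every $a\in Q$.

\begin{lemma}\label{lem:tangent}
Let $\alpha,\alpha',\alpha_n:W\to W'$ be linear maps of finite dimensional $Q$-vector spaces such that
\[\alpha_n(w)=\alpha(w)+\epsilon_n\alpha'(w)+o(|\epsilon_n|)\]
for all $w$ in a basis of $W$. If $\alpha_n$ has the same rank as $\alpha$ for infinitely many $n$, then $\alpha'(\ker\alpha)\subseteq\im\alpha$.
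\end{lemma}

\begin{proof}
By the preceding remark the estimate holds for each $w\in W$. The map $\delta_n=\alpha_n-\alpha$ has norm $O(|\epsilon_n|)$. Let $W_0$ be a complement to $\ker\alpha$. For large $n$ we have $\|\alpha_n(w)\|\gg\|w\|$ on $W_0$, so if the ranks agree then $\alpha_n(W_0)=\im\alpha_n$. For $w\in\ker\alpha$ we can then write $\delta_n(w)=\alpha_n(w_n)$, with $w_n\in W_0$ of norm $O(|\epsilon_n|)$. In $W'/\im\alpha$ this gives
\[\epsilon_n\alpha'(w)+o(|\epsilon_n|)=\delta_n(w_n)=O(|\epsilon_n|^2),\]
and the result follows.
\end{proof}

\section{A criterion for pseudo-nullity}\label{sec:criterion}

Fix a character $\psi:D\to\ZZ_p^\times$. If $\sigma\in\fG$ has image $(g,\delta)$ in $G\times D$, put $g_\sigma=\psi(\delta)g\in\Lambda^\times$. We use the same symbol for its images in $\Omega$ and in $\Omega_0=\Omega/t\Omega$.

\subsection{Bockstein maps}

\begin{defi}
For a homomorphism $\chi:G_T\to\ZZ/p\ZZ$, let $M_\chi$ be the $\Lambda$-module $\Lambda$, on which $\sigma\in G_T$ acts by
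\[\lambda\longmapsto\mathrm{cyc}(\sigma)\,\zeta^{\chi(\sigma)}\,\lambda g_\sigma^{-1}.\]
Here $\mathrm{cyc}$ is the cyclotomic character. The quotients $\Mb=M_\chi/\pi M_\chi$ and $\Mb_a=\Mb/t^a\Mb$ do not depend on $\chi$. Put
\[\HH_\chi=H^2(G_T,M_\chi),\qquad C_T=H^2(G_T,\Mb)=\HH_\chi/\pi\HH_\chi,\qquad C=C_S,\]
and
\[U=H^1(\fG,\Mb_1)_Q,\qquad V=H^2(\fG,\Mb_1)_Q=(C/tC)_Q.\]
Inflation to $G_T$, followed by the connecting map for $M_\chi/\pi^2$ or $M_\chi/(\pi^2,t)$, gives the \emph{Bockstein maps}
\[\beta_\chi:H^1(\fG,\Mb)\longrightarrow C_T\qquad\text{and}\qquad\beta_\chi:H^1(\fG,\Mb_1)\longrightarrow C_T/tC_T.\]
\end{defi}

\begin{lemma}\label{lem:euler}
The module $C_T$ is $H$-finite, and $\HH_\chi$ is finitely generated over $\Lambda_0$. Moreover $H^1(\fG,\Mb)\neq0$ and $\dim U>\dim V$.
\end{lemma}

\begin{proof}
By Shapiro's lemma and right exactness, $C_T/\fm C_T$ is a quotient of the second Iwasawa cohomology group of $\ZZ_p(1)$ over $L^H$. That group is finitely generated over $\ZZ_p$, since $\mu=0$ and each prime is finitely decomposed in $L^H$ (cf.\ \eqref{eq:pt} below). Nakayama's lemma gives the first two claims.

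The cohomology of $\Mb$ is computed by a bounded complex of finite free $\Omega$-modules, compatibly with change of coefficient ring \cite[Proposition 1.6.5]{FK}. By Tate's Euler characteristic formula over the residue field, the alternating sum of their ranks is $-[F:\QQ]/2$. So $H^1$ has larger rank than $H^2$, both over $\Omega$ and over $\Omega_0$.
\end{proof}

We also need connecting maps in the direction of $t$. Let $\partial_a:H^1(\fG,\Mb_a)\to H^2(\fG,\Mb_1)$ be the one attached to
\[0\longrightarrow\Mb_1\stackrel{t^a}{\longrightarrow}\Mb_{a+1}\longrightarrow\Mb_a\longrightarrow0,\]
with $\partial_0=0$. Multiplication by $t$ maps $H^1(\fG,\Mb_{a-1})$ onto the kernel of $H^1(\fG,\Mb_a)\to H^1(\fG,\Mb_1)$, and $\partial_a\circ t=\partial_{a-1}$. This justifies the following.

\begin{notation}
For $a\geq1$, let $U_a\subseteq U$ be spanned by the image of $H^1(\fG,\Mb_a)$, and let $V_a$ be the quotient of $V$ by the span of $\im\partial_{a-1}$. We write $\partial_a:U_a\to V_a$ for the induced map.
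\end{notation}

This map has kernel $U_{a+1}$ and cokernel $V_{a+1}$. So only finitely many distinct triples $(U_a,V_a,\partial_a)$ occur, and by Lemma \ref{lem:euler} we have
\begin{equation}\label{eq:imbalance}
\dim U_a-\dim V_a=\dim U-\dim V>0.
\end{equation}

\begin{defi}
A linear map $R:U\to V$ is \emph{non-degenerate} if, for every $a\geq1$, the map
\[R-\tau\partial_a:U_a[\tau]\longrightarrow V_a[\tau]\]
is surjective. Here $\tau$ is a central indeterminate.
\end{defi}

\begin{lemma}\label{lem:open}
The non-degenerate maps form an open subset of $\Hom_Q(U,V)$.
\end{lemma}

\begin{proof}
Let $R$ be non-degenerate, fix $a$, and put $P=R-\tau\partial_a$ and $I=\partial_a(U_a)$. Then $P$ maps the polynomials of degree at most $s$ into $W_s=V_a[\tau]_{\leq s}\oplus\tau^{s+1}I$. Setting $\tau=0$ in the condition for $a+1$ gives $R(\ker\partial_a)+I=V_a$. It follows that $W_j\subseteq W_{j-1}+P(\tau^jU_a)$ for all $j\geq0$, where $W_{-1}=I$. Choose $s$ with $V_a\subseteq P(U_a[\tau]_{\leq s})$. Then $P$ maps $U_a[\tau]_{\leq s}$ onto $W_s$. This is an open condition on $R$, and it implies that $P$ is surjective.
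\end{proof}

\subsection{The criterion}

Let $\cK$ be the skew field of fractions of $\Lambda_0$. As $\Lambda_0/\pi\Lambda_0$ is a domain, $\cK$ carries a multiplicative $\pi$-adic absolute value $|\cdot|_\pi$.

\begin{lemma}\label{lem:seminorm}
Let $N\neq0$ be a finite dimensional $\cK$-vector space with a linear endomorphism $t$. Then there are a real number $r\geq0$ and a non-zero ultrametric seminorm on $N$ such that $\|\lambda y\|=|\lambda|_\pi\|y\|$ and $\|ty\|=r\|y\|$ for all $\lambda\in\cK$ and $y\in N$.
\end{lemma}

\begin{proof}
We may replace $N$ by a simple quotient $\cK[t]/\cK[t]P$, where $P=t^m+\sum_{i<m}P_it^i$. If $P=t$, take $r=0$ and any norm. Otherwise put $r=\max_i|P_i|_\pi^{1/(m-i)}>0$, and give $\cK[t]$ the norm $|\sum f_it^i|_r=\max|f_i|_\pi r^i$. For $f\neq0$ let $\ell(f)$ be the difference between the largest and smallest indices attaining this maximum. Then $\ell(fg)=\ell(f)+\ell(g)$ and $\ell(P)>0$, so no multiple $f$ of $P$ has $|t^j-f|_r<r^j$. The quotient seminorm $\|\cdot\|_0$ on $N$ therefore satisfies $\|t^j\|_0=r^j$ and $\|ty\|_0\leq r\|y\|_0$. Now take $\|y\|=\lim_jr^{-j}\|t^jy\|_0$.
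\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose that
\begin{itemize}
\item[(i)] $t$ is nilpotent on $(C_T/\Omega\beta_\chi(u))_Q$ for some $u\in H^1(\fG,\Mb)$, and
\item[(ii)] inflation identifies $V$ with $(C_T/tC_T)_Q$, and $\beta_\chi:U\to V$ is non-degenerate.
\end{itemize}
Then $\HH_\chi$ has rank $0$ over $\Lambda_0$.
\end{proposition}

\begin{proof}
Suppose not, and apply Lemma \ref{lem:seminorm} to $\cK\otimes_{\Lambda_0}\HH_\chi$. As $\HH_\chi$ is finitely generated over $\Lambda_0$, we can scale the seminorm so that its maximum on $\HH_\chi$ is $1$.

The class $\beta_\chi(u)$ is the reduction of a $\pi$-torsion element of $\HH_\chi$. So by (i) there is $m\geq1$ with the following property: for each $y\in\HH_\chi$ there is $\lambda\in\Lambda_0\setminus\pi\Lambda_0$ with $\lambda t^my\in\pi\HH_\chi+\HH_\chi[\pi]$. Taking $\|y\|=1$ gives $r^m\leq|\pi|_\pi$, so $r<1$. Let $a\geq1$ be least with $r^a\leq|\pi|_\pi$.

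Let $W$ be the quotient of the closed unit ball by the open unit ball. Non-zero elements of $\Omega_0$ act bijectively on $W$, so it is a $Q$-vector space. We make it a $Q[\tau]$-module by letting $\tau$ act as $-t^a/\pi$. The map $\HH_\chi\to W$ kills the multiples of $\pi$ and of $t$, and so induces a non-zero linear map $\xi:V\to W$.

Let $b\geq1$, and let $x\in H^1(\fG,\Mb_b)$ have image $\bar x\in H^1(\fG,\Mb_1)$. We claim that there are $v,w\in\HH_\chi$ with
\begin{equation}\label{eq:relation}
t^bv+\pi w=0,\qquad v\equiv\partial_b(x),\quad w\equiv\beta_\chi(\bar x)\pmod{(\pi,t)}.
\end{equation}
Indeed, lift $x$ to a cochain $\tilde x$ on $G_T$ with values in $M_\chi$, and write $d\tilde x=t^bv+\pi w$ for cochains $v$ and $w$. Then $dv=\pi\eta$ and $dw=-t^b\eta$ for a $3$-cocycle $\eta$. Write $\eta=d\nu$. The cocycles $v-\pi\nu$ and $w+t^b\nu$ have the required properties.

If $a>1$, take $b=a-1$ in \eqref{eq:relation}. Then $r^b\|v\|\leq|\pi|_\pi<r^b$, so $\xi(\partial_b(x))=0$. Thus $\xi$ factors through $V_a$. Taking $b=a$ gives $\xi\circ\beta_\chi=\tau\,\xi\circ\partial_a$ on $U_a$. So $\xi$ extends to a non-zero $Q[\tau]$-linear map on the cokernel of $\beta_\chi-\tau\partial_a$, contrary to (ii).
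\end{proof}

\section{Main results}\label{sec:main}

Fix $k\geq1$. Given $K'\in\cF_k$, let $\chi:G_K\to\ZZ/p\ZZ$ cut out $K'$, let $\fq_1,\dots,\fq_k$ be the primes outside $S$ at which it ramifies, and let $T$ consist of $S$ and the primes of $F$ above the $\fq_i$. Each $\fq_i$ has norm $1$ modulo $p$, so its Frobenius elements lie in $\fG'$. In \S\ref{sec:explicit} and \S\ref{sec:proof} we will prove the following.

\begin{theorem}\label{thm:technical}
There is an open subset $\cW\subseteq(\fG')^k$ of full Haar measure with the following property. If $\fq_1,\dots,\fq_k$ have Frobenius elements with $(\sigma_1,\dots,\sigma_k)\in\cW$, then $\HH_\chi$ has rank $0$ over $\Lambda_0$ for every choice of $\psi$.
\end{theorem}

We first draw its consequences.

\subsection{Statistical results for class groups}

\begin{cor}\label{cor:rank}
For $100\%$ of $K'\in\cF_k$, the modules $X(LK')$ and $X(L)$ have the same rank over $\ZZ_p[[H]]$.
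\end{cor}

\begin{proof}
Put $N(B)=B(\log\log B)^{k-1}/\log B$. Given $k$ Chebotarev sets of densities $\delta_1,\dots,\delta_k$, the number of tuples of distinct primes, one from each set, whose product has norm at most $B$ is $(k\delta_1\cdots\delta_k+o(1))N(B)$. This follows from the Chebotarev density theorem by Landau's induction on $k$.

Each tuple arises from at most $p^k\#H^1(\fG_K,\FF_p)$ fields $K'$. Conversely, consider the finite extension of $K(\boldsymbol\mu_p)$ generated by the $p$-th roots of all elements of $K^\times$ whose divisor is a multiple of $p$. By class field theory, each prime outside $S$ which splits completely in it is the conductor of a character of order $p$. So every tuple of distinct such primes arises from some $K'$. Thus the counting function of $\cF_k$ has order of magnitude $N(B)$.

Given $\eta>0$, there is an open normal subgroup of $\fG_K$ whose $k$-th power has cosets inside $\cW$ of total measure at least $1-\eta$. Hence Theorem \ref{thm:technical} applies to all but $o(N(B))$ of the fields.

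Let $K'$ be a field to which it applies, and put $\Delta=\Gal(K'/K)$. As $K'$ ramifies outside $S$, we have $\Gal(LK'/F)=G\times D\times\Delta$. For $L'=L$ or $LK'$, let $\HH(L')$ be the second Iwasawa cohomology group of $\ZZ_p(1)$ over $L'$, with ramification restricted to $T$. Write $\Pi_v(L')$ for the profinite set of primes of $L'$ above $v$. The Poitou--Tate sequence reads
\begin{equation}\label{eq:pt}
0\longrightarrow X(L')\longrightarrow\HH(L')\longrightarrow\bigoplus_{v\in T}\ZZ_p[[\Pi_v(L')]]\longrightarrow\ZZ_p\longrightarrow0.
\end{equation}
All its terms are finitely generated over $\ZZ_p[[H]]$, as in Lemma \ref{lem:euler}. The terms with $v\in S$ have rank $0$, since $H$ acts on $\Pi_v(L')$ with infinite stabilisers. The terms with $v\in T\setminus S$ are the same for $L$ and $LK'$, since $LK'/L$ is totally ramified above $v$. So it suffices to compare the ranks of $\HH(L)$ and $\HH(LK')$.

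The natural map $\ZZ_p[D\times\Delta]\to\ZZ_p[D]\times\prod_\psi\mathcal O$ is injective with finite cokernel. By Shapiro's lemma it induces a map $\HH(LK')\to\HH(L)\oplus\bigoplus_\psi\HH_\chi$ whose kernel and cokernel are killed by a power of $p$. Each $\HH_\chi$ has rank $0$, and the result follows.
\end{proof}

\subsection{Statistical results for fine Selmer groups}

\begin{cor}\label{cor:selmer}
For $100\%$ of $K'\in\cF_k$, the module $Y(A_{K'}/L)$ is pseudo-null, and $Y(E/LK')$ is pseudo-null if and only if $Y(E/L)$ is.
\end{cor}

\begin{proof}
For $L'=L$ or $LK'$, the fine Selmer group of $E$ over $L'$ is $\Hom(X(L'),E[p^\infty])$. So $Y(E/L')$ is finitely generated over $\ZZ_p[[H]]$, of twice the rank of $X(L')$. Together with Corollary \ref{cor:rank} this gives the second claim.

By Shapiro's lemma $Y(E/LK')=Y(\Res_{K'/K}E/L)$. This maps to $Y(A_{K'}/L)$ with cokernel finitely generated over $\ZZ_p$, so the latter module is finitely generated over $\ZZ_p[[H]]$. Since $\Res_{K'/K}E$ is isogenous to $E\times A_{K'}$, the rank of $Y(A_{K'}/L)$ is the difference of the ranks of $Y(E/LK')$ and $Y(E/L)$, which is $0$.
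\end{proof}

\begin{cor}\label{cor:quadratic}
Let $K=\QQ$ and $p=2$. Then $Y(E_d/L)$ is pseudo-null for $100\%$ of squarefree $d$ with $k$ prime factors, ordered by absolute value.
\end{cor}

\begin{proof}
The number of such $d$ with $|d|\leq B$ has order of magnitude $N(B)$, and only $o(N(B))$ of them are divisible by a prime in $S$. For the others $\QQ(\sqrt d)\in\cF_k$, and Corollary \ref{cor:selmer} applies.
\end{proof}

Theorem \ref{thm:introquad} follows, since a rational point of order $2$ guarantees Assumption \ref{ass}(ii).

\section{Explicit Bockstein maps}\label{sec:explicit}

In this section we express $C_T$ and $\beta_\chi$ in terms of Frobenius elements. We fix a generator of $\boldsymbol\mu_p$, and so identify the additive groups of $\Mb$ and $\Mb_1$ with those of $\Omega\otimes\boldsymbol\mu_p$ and $\Omega_0\otimes\boldsymbol\mu_p$.

\subsection{The universal cocycle}

Let $N$ be a finitely generated $\Omega$-module. We let $\sigma\in G_T$ act on it as $g_\sigma$, and write $N^\circ$ for the same group with trivial action. Multiplication gives an equivariant pairing $\Mb\times N\to N^\circ\otimes\boldsymbol\mu_p$, which we use to form cup products.

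The group $H^1_c(G_T,N)$ consists of pairs $(z,(b_v)_{v\in T})$, taken modulo those of the form $(db,(b)_v)$, where $z$ is a cocycle whose restriction to $G_{F_v}$ is $db_v$. Fix $v_0\in S$. We always use the unique representative with $b_{v_0}=0$. Given such a pair and a $2$-cocycle $\omega$ with values in $\Mb$, choose a cochain $\varepsilon$ on $G_T$ with $d\varepsilon=\omega\cup z$, and form
\begin{equation}\label{eq:pairing}
\sum_{v\in T}\inv_v(\varepsilon-\omega\cup b_v)\in N.
\end{equation}
Up to sign this is the pairing of Poitou--Tate duality, which for finite $N$ identifies $H^1_c(G_T,N)$ with the dual of $H^2(G_T,N^\vee\otimes\boldsymbol\mu_p)$ (see \cite[\S5.4 and \S5.7]{Nek}). By right exactness the latter group is $N^\vee\otimes_\Omega C_T$. Passing to the limit, \eqref{eq:pairing} gives a functorial isomorphism
\begin{equation}\label{eq:represent}
H^1_c(G_T,N)\cong\Hom_\Omega(C_T,N).
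\end{equation}

\begin{notation}
From now on $(z,(b_v)_{v\in S})\in H^1_c(\fG,C)$ denotes the class corresponding to the identity map of $C$. Index the primes of $T\setminus S$ by a set $J$. For $j\in J$ choose a decomposition group, and let $\varphi_j\in\fG$ be its Frobenius element.
\end{notation}

\begin{lemma}\label{lem:presentation}
We have
\begin{equation}\label{eq:presentation}
C_T\cong\Big(C\oplus\bigoplus_{j\in J}\Omega e_j\Big)\Big/\sum_{j\in J}\Omega\big(z(\varphi_j)-(g_{\varphi_j}-1)e_j\big).
\end{equation}
The isomorphism is given by \eqref{eq:pairing} for the pair $(z,(b_v),(e_j))$. It carries the inflation map $C\to C_T$ to the obvious one.
\end{lemma}

\begin{proof}
A cocycle on $G_T$ with values in $N$ which is a coboundary at each prime of $T\setminus S$ is unramified there, so factors through $\fG$. An element of $H^1_c(G_T,N)$ is therefore the same as a homomorphism $\alpha:C\to N$ together with elements $e_j\in N$ satisfying $\alpha(z(\varphi_j))=(g_{\varphi_j}-1)e_j$. Now apply \eqref{eq:represent}. If $\omega$ is inflated from $\fG$, then we can take $\varepsilon$ to be so too. The terms of \eqref{eq:pairing} with $v\notin S$ are then invariants of unramified classes, and vanish.
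\end{proof}

\subsection{Restriction to $L$}

Choose normalised cocycles $\kappa_1,\dots,\kappa_l$ representing a basis of $H^2(\fG,\boldsymbol\mu_p)$. They are inflated from $\fG/\fG_0$ for some open subgroup $\fG_0\subseteq\fG$ which is normal in $\fG_K$.

\begin{notation}
Put $\cN=\fG_L\cap\fG_0$, and let $\cX$ be its image in the maximal abelian quotient of $\fG_L$ of exponent $p$. Under conjugation $\cX$ is a compact $\FF_p[[\cG]]$-module, which we write additively.
\end{notation}

Let $u$ be a $1$-cocycle on $\fG$ with values in $\Mb$ or $\Mb_1$. Both $u$ and $z$ induce homomorphisms on $\cX$, and for $\lambda\in\Omega$ and $x\in\cX$ we have
\begin{equation}\label{eq:semilinear}
u(\lambda x)=u(x)\lambda^*,\qquad z(\lambda x)=\lambda z(x).
\end{equation}
We put
\[\langle x,y\rangle_u=u(x)z(y)-u(y)z(x),\]
which lies in $C$ or $C/tC$. By linearity we also obtain $u(x)\in Q$ and $\langle x,y\rangle_u\in V$ for $u\in U$.

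\begin{lemma}\label{lem:span}
\begin{itemize}
\item[(i)] No non-zero element of $H^1(\fG,\Mb)$ or of $U$ vanishes on $\cX$.
\item[(ii)] The set $z(\cX)$ spans $C_Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): After clearing denominators, the element is represented by a cocycle $u$. If $u(\cX)=0$, then $u(\fG_L)$ is a finite right ideal of $\Omega$ or $\Omega_0$, so is $0$. Thus $u$ is inflated from $G\times D$. Its class vanishes by \eqref{eq:ext} and inflation-restriction for the normal subgroup $H$.

(ii): Let $N$ be the largest quotient of $C/z(\cX)$ which is torsion-free over $\Omega_0$. With values in $N$, the cocycle $z$ vanishes on $\fG_L$, so it factors through $G\times D$. On $G$ it has the form $g\mapsto\phi(g-1)$, for an $\Omega$-linear map $\phi$ from the augmentation ideal to $N$. This map kills the left ideal $I$ generated by the elements $g-1$ with $g\in G$ in the decomposition group at $v_0$. By \S\ref{sec:notation} the module $\Omega/I$ is $H$-finite of rank $0$, so $\phi=0$.

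The values of $z$ on $D$ are now fixed by $G$, and each $b_v$ is fixed by a non-trivial element of $H$. So all of these vanish in $N$. By \eqref{eq:represent} the projection $C\to N$ is zero.
\end{proof}

\subsection{A reciprocity formula}

For $x,y\in\cN$ we write $[y,x]=yxy^{-1}x^{-1}$. Multiplying $\sigma\in\fG$ on the right by $[y,x]$ does not change $g_\sigma$, $u(\sigma)$ or $z(\sigma)$.

\begin{proposition}\label{prop:formula}
Let $u$ be a $1$-cocycle on $\fG$ with values in $\Mb$ (resp.\ $\Mb_1$), and put $C_u=C$ (resp.\ $C/tC$). There are a continuous function $\theta_u:\fG\to C_u$ and a finite set $\Xi_u\subseteq C_u$, independent of $T$ and $\chi$, with the following properties.
\begin{itemize}
\item[(i)] If $\chi$ is ramified at every prime of $T\setminus S$, then
\begin{equation}\label{eq:formula}
\beta_\chi(u)=\xi_u+\sum_{j\in J}n_j\big(\theta_u(\varphi_j)+u(\varphi_j)g_{\varphi_j}e_j\big)
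\end{equation}
for some $\xi_u\in\Xi_u$, and some $n_j\in\FF_p^\times$ not depending on $u$.
\item[(ii)] For $\sigma\in\fG\cap\fG'$ and $x,y\in\cN$ we have $\theta_u(\sigma[y,x])=\theta_u(\sigma)+\langle x,y\rangle_u$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $H^2(\fG,C_u^\circ\otimes\boldsymbol\mu_p)=H^2(\fG,\boldsymbol\mu_p)\otimes C_u$, there are a cochain $\theta=\theta_u$ and elements $c_i\in C_u$ with
\[u\cup z=d\theta+\sum_i\kappa_ic_i.\]

(ii): If $\sigma\in\fG\cap\fG'$, and one of $\sigma$ and $\sigma'$ lies in $\fG_0$, this gives
\[\theta(\sigma\sigma')=\theta(\sigma)+\theta(\sigma')-u(\sigma)g_\sigma z(\sigma').\]
Hence $\theta(\sigma[y,x])=\theta(\sigma)+\theta([y,x])$, and $\theta([y,x])=\theta(yx)-\theta(xy)=\langle x,y\rangle_u$.

(i): As $\zeta^{\chi(\sigma)}\equiv1+\pi\chi(\sigma)$ modulo $\pi^2$, we have $\beta_\chi(u)=\beta_0(u)+\chi\cup u$. Here $\beta_0(u)\in C_u$ is the Bockstein for the trivial character. We evaluate $\omega=\chi\cup u$ by Lemma \ref{lem:presentation}, writing $b_v=e_j$ at the prime indexed by $j$.

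Work modulo the finite group generated by the $c_i$. Then $u\cup z=d\theta$, so we can take $\varepsilon=-\chi\cup\theta$ in \eqref{eq:pairing}. This gives
\[\chi\cup u\equiv-\sum_{v\in T}\inv_v(\chi\cup\theta_v),\qquad\text{where }\theta_v=\theta+u\cup b_v\]
is a $1$-cocycle on $G_{F_v}$. For $v\in S$ the summand depends only on the restriction of $\chi$ to $G_{F_v}$, for which there are finitely many possibilities.

At the prime $v$ indexed by $j$ we have $\boldsymbol\mu_p\subseteq F_v$, and $\theta_v$ is an unramified homomorphism. So $\theta_v=\nu\cdot\theta_v(\varphi_j)$, where $\nu$ is the unramified character sending Frobenius to $1\in\FF_p$. The element $n_j=-\inv_v(\chi\cup\nu)$ is non-zero, because $\chi$ is ramified at $v$. Since $\theta_v(\varphi_j)=\theta(\varphi_j)+u(\varphi_j)g_{\varphi_j}e_j$, the result follows.
\end{proof}

\section{Proof of Theorem \ref{thm:technical}}\label{sec:proof}

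\subsection{First reduction}

There are finitely many characters $\psi$, so we may fix one. Fix a cocycle $u_0$ representing a non-zero class in $H^1(\fG,\Mb)$, and cocycles $u_1,\dots,u_m$ with values in $\Mb_1$ representing a basis of $U$.

We may also treat separately each coset $\Sigma$ of $(\fG\cap\fG')^k$ in $(\fG')^k$. For $\bs=(\sigma_1,\dots,\sigma_k)\in\Sigma$, the image $\bar\sigma_i$ of $\sigma_i$ in $\Gal(F/K)$ is then fixed. Let $f_i$ be its order, and choose elements $\gamma_j\in\fG_K$, for $j$ in an index set $J_i$, representing $\Gal(F/K)/\langle\bar\sigma_i\rangle$. Put $J=\bigsqcup_iJ_i$ and
\[\varphi_j=\gamma_j\sigma_i^{f_i}\gamma_j^{-1}\in\fG\cap\fG'\qquad(j\in J_i).\]
If the $\sigma_i$ are Frobenius elements at the $\fq_i$, then the $\varphi_j$ are Frobenius elements at the primes of $T\setminus S$.

Finally, there are finitely many possibilities for the elements $n_j$ and $\xi_{u_0},\dots,\xi_{u_m}$ of Proposition \ref{prop:formula}. We fix these too, since we can intersect the resulting sets $\cW$.

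Let $\cU\subseteq\Sigma$ be the set where no $\varphi_j$ has its $G$-component in $H\cup Z$. This set is open. It has full measure, since on its complement a fixed power of some $\sigma_i$ is scalar or has determinant $1$.

\begin{notation}
For $\bs\in\cU$, let $C_\bs$ be the right hand side of \eqref{eq:presentation}, and let $c_\bs\in C_\bs$ be the right hand side of \eqref{eq:formula} for $u=u_0$. There is an exact sequence of $H$-finite modules
\[0\longrightarrow C\longrightarrow C_\bs\longrightarrow N_\bs\longrightarrow0,\qquad N_\bs=\bigoplus_{j\in J}\Omega/\Omega(g_{\varphi_j}-1).\]
Each $g_{\varphi_j}-1$ is non-zero in $\Omega_0$. So $t$ is invertible on $(N_\bs)_Q$, and $(C_\bs/tC_\bs)_Q=V$, with $e_j=(g_{\varphi_j}-1)^{-1}z(\varphi_j)$. Let $R_\bs:U\to V$ be the linear map given on $u_1,\dots,u_m$ by the right hand side of \eqref{eq:formula}. It depends continuously on $\bs$.
\end{notation}

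By Propositions \ref{prop:criterion} and \ref{prop:formula}, Theorem \ref{thm:technical} follows from the next two statements.

\begin{proposition}\label{prop:first}
The set of $\bs\in\cU$ for which $t$ is nilpotent on $(C_\bs/\Omega c_\bs)_Q$ is open and of full measure.
\end{proposition}

\begin{proposition}\label{prop:second}
The set of $\bs\in\cU$ for which $R_\bs$ is non-degenerate is open and of full measure.
\end{proposition}

\subsection{Small translations}

For $x\in\cN$, write $\bs\cdot_ix$ for the result of replacing $\sigma_i$ by $\sigma_ix$. This operation preserves $\cU$.

\begin{lemma}\label{lem:measure}
Let $f:\cU\to\ZZ$ be measurable, and let $x_n\to1$ in $\cN$. Then for almost all $\bs$ we have $f(\bs\cdot_ix_n)=f(\bs)$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Translation is continuous on $L^1$. Applying this to the indicator functions of the fibres of $f$, we see that the measure of $\{\bs:f(\bs\cdot_ix_n)\neq f(\bs)\}$ tends to $0$. Now use Fatou's lemma.
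\end{proof}

Given $\bs$ and $i$, the elements $\gamma=\gamma_j\sigma_i^{-s}$, for $j\in J_i$ and $0\leq s<f_i$, map to a transversal in $\cG$. Call this set of elements $\cT$, and for such $\gamma$ put $n_\gamma=n_j$ and $e_\gamma=e_j$. Passing from $\bs$ to $\bs\cdot_ix$ multiplies $\varphi_j$, for $j\in J_i$, on the right by the $f_i$ corresponding conjugates $\gamma x\gamma^{-1}$. We use this in two ways. Note that $\cN\to\cX$ is an open map, so a sequence tending to $0$ in $\cX$ lifts to one tending to $1$ in $\cN$.

\begin{itemize}
\item[(a)] Let $x\in\cX$, and let $x_n\to1$ lift $\epsilon_nx$. Translation by $x_n$ does not change $N_\bs$. By \eqref{eq:semilinear} and \eqref{eq:central}, it changes the image of $c_\bs$ in $(N_\bs)_Q$ by
\[\sum_{\gamma\in\cT}n_\gamma u_0(\gamma\epsilon_nx)e_\gamma=\epsilon_n\sum_{\gamma\in\cT}n_\gamma u_0(\gamma x)e_\gamma+o(|\epsilon_n|).\]
\item[(b)] Let $x,y\in\cX$, let $\tilde x$ lift $x$, and let $y_n\to1$ lift $\epsilon_ny$. Translation by $[y_n,\tilde x]$ does not change $C_\bs$. By Proposition \ref{prop:formula}(ii), it changes the right hand side of \eqref{eq:formula} by
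\[\sum_{\gamma\in\cT}n_\gamma\langle\gamma x,\gamma\epsilon_ny\rangle_u=\epsilon_n\sum_{\gamma\in\cT}n_\gamma\langle\gamma x,\gamma y\rangle_u+o(|\epsilon_n|).\]
\end{itemize}

Fix one such sequence for each $x$, and for each pair $x,y$, in a countable dense subset of $\cX$. Consider the functions of $\bs$ given by
\[\rk(N_\bs/\Omega c_\bs),\qquad\rk(C_\bs/\Omega c_\bs),\qquad\dim\,(R_\bs-\tau\partial_a)(U_a[\tau]_{\leq s})\quad(a\geq1,\ s\geq0).\]
They are semicontinuous (by Lemma \ref{lem:semicontinuity} for the first two), and so measurable. We call $\bs$ \emph{generic} if the conclusion of Lemma \ref{lem:measure} holds for all these functions and sequences, and all $i$. Almost all $\bs$ are generic.

\subsection{Proof of Proposition \ref{prop:first}}

Split $(C_\bs)_Q$ into the parts on which $t$ is nilpotent and invertible. The first part is the same as for $C_Q$; let $\rho$ be its dimension. The condition in the proposition says that $t^\rho c_\bs$ generates the second part over $Q[t]$. Equivalently, $\rk(C_\bs/\Omega t^\rho c_\bs)\leq\rho$. This is an open condition by Lemma \ref{lem:semicontinuity}.

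Now let $\bs$ be generic, and put $s=\rk C_\bs$. For $N=N_\bs$ or $C_\bs$ and any $c\in N$, the map
\[Q[t]_{\leq s}\longrightarrow N_Q,\qquad P\longmapsto Pc\]
has image $(\Omega c)_Q$ and non-zero kernel. Clearing denominators, choose a non-zero $P\in\Omega_0[t]$ of degree at most $s$ with $Pc_\bs=0$ in $(C_\bs)_Q$.

First take $N=N_\bs$, and apply Lemma \ref{lem:tangent} to these maps and the translations (a). We find that
\[P\sum_{\gamma\in\cT}n_\gamma u_0(\gamma x)e_\gamma=0\quad\text{in }(N_\bs/\Omega c_\bs)_Q\]
for a dense set of $x\in\cX$, and hence by continuity for all $x$. Replacing $x$ by $\lambda^*x$ gives
\[\sum_{\gamma\in\cT}n_\gamma Pu_0(\gamma x)\gamma(\lambda)e_\gamma=0\qquad\text{for all }\lambda\in\Omega.\]
For any given $\gamma$, Lemma \ref{lem:span}(i) lets us choose $x$ with $u_0(\gamma x)\neq0$. By Lemma \ref{lem:nilpotent}, $t$ is nilpotent on the span of $\Omega e_\gamma$ in $(N_\bs/\Omega c_\bs)_Q$. Letting $\gamma$ and $i$ vary, we see that $t$ is nilpotent on all of this space.

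Next take $N=C_\bs$ and $i=1$. In the same way, the translations (b) give
\begin{equation}\label{eq:first}
P\sum_{\gamma\in\cT}n_\gamma\langle\gamma x,\gamma y\rangle_{u_0}=0\quad\text{in }(C_\bs/\Omega c_\bs)_Q
\end{equation}
for all $x,y\in\cX$. Fix $\gamma_0\in\cT$, and choose $x$ with $u_0(\gamma_0x)\neq0$. As $C$ is $H$-finite, each of its elements has a non-zero annihilator in $\Omega$. Finitely many non-zero left ideals of a Noetherian domain have non-zero intersection. So after multiplying $x$ by a non-zero element of $\Omega$ we have $z(\gamma x)=0$ for all $\gamma\in\cT$, and still $u_0(\gamma_0x)\neq0$. With $\lambda y$ in place of $y$, \eqref{eq:first} becomes
\[\sum_{\gamma\in\cT}n_\gamma Pu_0(\gamma x)\gamma(\lambda)z(\gamma y)=0\qquad\text{for all }\lambda\in\Omega.\]
By Lemma \ref{lem:nilpotent}, $t$ is nilpotent on the span of $\Omega z(\gamma_0y)$ for every $y$. By Lemma \ref{lem:span}(ii), it is therefore nilpotent on the image of $C_Q$ in $(C_\bs/\Omega c_\bs)_Q$. The quotient by this image is $(N_\bs/\Omega c_\bs)_Q$, so the proof is complete.\qed

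\subsection{Proof of Proposition \ref{prop:second}}

The set is open by Lemma \ref{lem:open}. Let $\bs$ be generic, fix $a\geq1$, and let $W$ be the cokernel of $R_\bs-\tau\partial_a$. We must show that $W=0$.

By \eqref{eq:imbalance} and a dimension count, $R_\bs-\tau\partial_a$ has non-zero kernel. Write a non-zero element of the kernel as
\[w=\sum_lP_l(\tau)w_l,\]
where the $w_l\in U_a$ are linearly independent over $\FF_p$ and $P_l\in\FF_p[\tau]$. Dividing by their greatest common divisor, we may assume that the $P_l$ have no common factor.

Take $i=1$ and $s\geq\deg w$. Apply Lemma \ref{lem:tangent} to the restriction of $R_\bs-\tau\partial_a$ to $U_a[\tau]_{\leq s}$ and the translations (b). Using continuity as before, we obtain
\[\sum_{\gamma\in\cT}\sum_ln_\gamma P_l(\tau)\langle\gamma x,\gamma y\rangle_{w_l}=0\quad\text{in }W\]
for all $x,y\in\cX$. Replace $y$ by $\lambda y$, where $\lambda\in\Omega_0$. By \eqref{eq:semilinear} we get
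\[\sum_{\gamma\in\cT}\sum_ln_\gamma\Big(w_l(\gamma x)\,\gamma(\lambda)\,P_l(\tau)z(\gamma y)-w_l(\gamma y)\,\gamma(\lambda)^*\,P_l(\tau)z(\gamma x)\Big)=0.\]
Since each $\gamma$ permutes $\cX$, Lemma \ref{lem:independence} shows that
\[\sum_lw_l(x)\otimes P_l(\tau)z(y)=0\quad\text{in }Q\otimes_{\FF_p}W\]
for all $x,y\in\cX$. By Lemma \ref{lem:span}(i), the $w_l$ are linearly independent over $\FF_p$ as functions on $\cX$. Applying $\FF_p$-linear functionals on $W$, we deduce that $P_l(\tau)z(y)=0$ in $W$ for all $l$ and $y$. The $P_l$ have no common factor, so $z(y)=0$ in $W$. By Lemma \ref{lem:span}(ii) these elements generate $W$ over $Q[\tau]$, so $W=0$. This proves the proposition, and with it Theorem \ref{thm:technical}.\qed

\section{Twists over their own division fields}\label{sec:own}

In this section we take $p=2$ and prove Theorem \ref{thm:introown}. For $d\in K^\times$ write $L_d=K(E_d[2^\infty])$.

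\begin{proposition}\label{prop:own}
Suppose that $Y(E/L)$ is pseudo-null. Then $Y(E_d/L_d)$ is pseudo-null for $100\%$ of $K(\sqrt d)\in\cF_k$.
\end{proposition}

\begin{proof}
The hypothesis says that $X(L)$ has rank $0$. By Corollary \ref{cor:rank}, so does $X(L(\sqrt d))$ for $100\%$ of the fields. We have $L(\sqrt d)=L_d(\sqrt d)$, so the natural map $X(L(\sqrt d))\to X(L_d)$ has finite cokernel. Hence $X(L_d)$ is finitely generated over $\ZZ_2[[H]]$ of rank $0$. The same is then true of $Y(E_d/L_d)$, which is dual to $\Hom(X(L_d),E_d[2^\infty])$.
\end{proof}

\begin{cor}\label{cor:128}
Let $E/\QQ$ be the curve $y^2=x^3+x^2+x+1$. For each $k\geq1$, the module $Y(E_d/L_d)$ is pseudo-null for $100\%$ of squarefree $d$ with $k$ prime factors.
\end{cor}

\begin{proof}
The curve has discriminant $-2^8$ and $j$-invariant $128$. So it has good reduction away from $2$ and no complex multiplication. The point $(-1,0)$ has order $2$. Thus Assumption \ref{ass} holds, and $L$ is a pro-$2$ extension of $\QQ(i)$ ramified only at $1+i$.

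A Galois $2$-extension of a field of odd class number, ramified at only one place, again has odd class number \cite{Iw56}. Hence $X(L)=0$. We conclude by Proposition \ref{prop:own}, counting as in Corollary \ref{cor:quadratic}.
\end{proof}

\end{document}
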